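\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmquoted}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\alg}{\mathrm{alg}}
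\newcommand{\tp}{\mathrm{top}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\HX}{H\!X}
\newcommand{\HC}{H\!C}
\newcommand{\KH}{K\!H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Computing the transgressed coarse character on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roe asked whether the trace pairing of the algebraic $K$-theory of finite propagation, locally trace-class operators with the $K$-theory of the Higson corona equals the index pairing. Engel and Ludewig proved this for certain manifolds, under hypotheses on assembly maps. We give a direct proof, in degrees $0$ and $1$, that works for every proper metric space and all classes. After a reduction to spheres, both pairings turn out to be the same Chern number on a torus.
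\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ be a proper metric space with Higson corona $\partial_hM$. Let $\cB M$ be its algebra of finite propagation, locally trace-class operators, and let $\iota\colon\cB M\to C^*M$ be the inclusion into the Roe algebra. Throughout, $*\in\{0,1\}$.

Classes $\xi\in K^\alg_*(\cB M)$ and $x\in K^{*-1}(\partial_hM)$ can be paired in two ways. The index pairing gives an integer $\langle\iota_*\xi,x\rangle$. Alternatively, the Chern character of $x$ transgresses to coarse cohomology, where it can be evaluated on the coarse character $\chi\ch(\xi)$. This second number is defined by operator traces. Roe \cite[after Proposition~5.29]{Roe} asked whether
\begin{equation}\label{eq:main}
\big\langle\chi\ch(\xi),T\ch(x)\big\rangle=\langle\iota_*\xi,x\rangle .
\end{equation}
He proved it for coarse indices of graded Dirac operators and classes $x$ coming from a polyhedral corona. Engel and Ludewig obtained the following.

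\begin{thmquoted}[{\cite[Theorems A, B and C]{EL}}]
Let $M$ be a complete Riemannian manifold with a Higson-dominated corona $N$ such that $(M\cup N,N)$ is a finite CW-pair, and let $x$ be pulled back from $N$. Then \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item $\xi$ is the algebraic assembly of a $1$-summable Fredholm module;
\item the assembly map to $K^\tp_*(C^*M)$ is onto and $\KH_*(\cB M)\to K^\tp_*(C^*M)$ is injective;
\item $M=\R^n$.
\end{enumerate}
\end{thmquoted}

Their proof uses the index theorems of Connes--Moscovici and Moscovici--Wu, the comparison of different models of $K$-homology, and homotopy $K$-theory. Two other works are close. Ludewig and Thiang \cite{LT} treat arbitrary $M$ and $\xi$, paired with the coarse cohomology classes of half-spaces and partitions, by a Mayer--Vietoris dimension reduction. Bunke \cite{Bun} proves an equivariant, spectrum-level analogue under additional assumptions, starting from cones over finite complexes.

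In this note we show that none of the hypotheses in the theorem above is needed.

\begin{thmA}
For every proper metric space $M$, equation \eqref{eq:main} holds for all $\xi\in K^\alg_*(\cB M)$, $*\in\{0,1\}$, and all $x\in K^{*-1}(\partial_hM)$.
\end{thmA}

The powers of $2\pi i$ in \eqref{eq:main} are discussed in Remark~\ref{rem:norm}. Engel and Ludewig also extend cases (ii) and (iii) to the algebra $\cB^pM$ of finite propagation, locally $p$-summable operators on an ample module. This extension is unconditional as well.

\begin{corB}
Theorem A holds with $\cB^pM$ in place of $\cB M$, for every $1\le p<\infty$.
\end{corB}

The proof uses no elliptic operators, $K$-homology, assembly maps or coarse Mayer--Vietoris sequences. Besides the formal properties of $K$-theory and cyclic cocycles, it needs the Chern--Weil formulas and a theorem of Serre on maps to odd spheres.

\subsubsection*{Outline of the argument.}

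In Section~\ref{sec:main} we express both sides of \eqref{eq:main} through a sequence of more and more slowly varying maps from $M$ to the suspension of a finite complex. By Serre's theorem we may replace the suspension by a sphere $S^n$ with its Bott class.

Section~\ref{sec:torus} treats the sphere. From $n$ cutoff functions $h_j$ on $S^n$ we form the isometries
\[
v(t)=\bigotimes_{j=1}^n\begin{pmatrix}\sqrt{1-h_j}\\ e^{2\pi it_j}\sqrt{h_j}\end{pmatrix},\qquad t\in\IT^n=\R^n/\Z^n .
\]
The family $v\xi v^*$, localized to the region where all $h_j$ vary, is a $K$-theory class on $\IT^n$. We compute its top Chern number twice. Asymptotically $vav^*=vv^*a$, and $vv^*$ is a product of Hopf bundles; this gives the index. On the other hand $v^*dv=2\pi i\sum h_j\,dt_j$, so the Chern--Weil formula gives the trace pairing.

Several ideas are borrowed. Twisting by a torus of flat line bundles is Lusztig's method \cite{Lus}, known in physics as flux insertion \cite{AS,NTW}. The passage to slowly varying maps is the Connes--Higson construction \cite{CH}, and such maps to spheres are familiar from \cite{GL}. The ideals in Section~\ref{sec:def} are modelled on those of \cite{LT}, and the localization iterates the difference construction for quasihomomorphisms \cite{Cun}. A homotopy-theoretic reduction to a basic case also underlies \cite{Bun}.

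\section{Preliminaries}

\subsection{The index pairing and sequence algebras}

Operators act on a separable Hilbert space $H$ with a non-degenerate representation of $C_0(M)$, extended to bounded Borel functions. We write $\IK$ and $\cL^1$ for the compact and the trace-class operators. An operator $a$ has \emph{propagation bound} $R$ if $1_Ya1_{Y'}=0$ whenever $\dist(Y,Y')\ge R$. It is \emph{supported in} $Y$ if $a=1_Ya1_Y$. The Higson compactification $\overline M=M\cup\partial_hM$ is the spectrum of the algebra of bounded continuous functions whose variation on $R$-balls vanishes at infinity for every $R$.

Topological $K$-theory is $\Z/2$-graded. Our sign conventions are that $\partial(x\times y)=\partial x\times y$, and that the boundary map of the Calkin extension is the Fredholm index. Extending functions from $\partial_hM$ to $\overline M$ and multiplying gives a $*$-homomorphism $\mu\colon C(\partial_hM)\otimes C^*M\to C^*M/\IK$. By definition,
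\[
\langle\iota_*\xi,x\rangle=\partial\mu_*(x\times\iota_*\xi)\in K_0(\IK)=\Z .
\]

We need a standard commutator estimate.

\begin{lem}\label{lem:comm}
Let $a$ have propagation bound $R$, and let $f$ be a bounded real Borel function with $|f(m)-f(m')|\le\varepsilon$ whenever $\dist(m,m')\le R$. Then $\|[f,a]\|\le4\varepsilon\|a\|$.
\end{lem}

\begin{proof}
Let $Q_j$ be the indicator function of $\{j\varepsilon\le f<(j+1)\varepsilon\}$ and put $g=\sum_jj\varepsilon Q_j$, so that $\|f-g\|\le\varepsilon$. Since $Q_jaQ_{j'}=0$ for $|j-j'|\ge2$, we have $[g,a]=\varepsilon\sum_j(Q_{j+1}aQ_j-Q_jaQ_{j+1})$. This has norm at most $2\varepsilon\|a\|$.
\end{proof}

Sequences are indexed by $l\ge1$. For an abelian group $G$, let $G_\infty=\prod_lG/\bigoplus_lG$. For a $C^*$-algebra $A$, let $\cQ A=\ell^\infty(A)/c_0(A)$. Projections and invertibles over $\cQ A$ lift for almost all $l$, which gives a natural map $K^\tp_*(\cQ A)\to K^\tp_*(A)_\infty$.

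\subsection{The coarse character of a $K$-theory class}

Let $A$ be a complex algebra and $n=2k+*$. There is a natural, additive Chern character $\ch_n\colon K^\alg_*(A)\to\HC_n(A)$, compatible with passage to matrices \cite[Part~II]{Con}. For an idempotent matrix $P$ over the unitization with scalar part $P_0$, and an invertible matrix $U$ with scalar part $1$, it is given by
\begin{align*}
\ch_{2k}([P]-[P_0])&=\tfrac{(2k)!}{k!}\,\tr\big((P-P_0)^{\otimes(2k+1)}\big),\\
\ch_{2k+1}([U])&=k!\,\tr\big(((U-1)\otimes(U^{-1}-1))^{\otimes(k+1)}\big).
\end{align*}

Coarse $n$-chains are locally finite complex measures on $M^{n+1}$ supported within bounded distance of the diagonal. As coarse cochains we use the continuous alternating functions whose support meets every $R$-neighborhood of the diagonal in a bounded set, with the Alexander--Spanier differential $\delta$. For $a_0,\dots,a_n\in\cB M$, the chain $\chi_n(a_0\otimes\dots\otimes a_n)$ is defined by
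\begin{equation}\label{eq:chi}
\int f_0\otimes\dots\otimes f_n\;d\chi_n(a_0\otimes\dots\otimes a_n)=\Tr(f_0a_0\cdots f_na_n),\qquad f_j\in C_c(M).
\end{equation}
By finite propagation, the formula persists if $f_1,\dots,f_n$ are only bounded and continuous. After antisymmetrization, which does not change integrals of alternating functions, $\chi_n$ takes cyclic cycles to coarse cycles \cite{Roe,LT}.

We now fix $\xi\in K^\alg_*(\cB M)$ together with a representative. Its coarse character $\chi\ch(\xi)$ is the family of homology classes of the cycles
\begin{equation}\label{eq:cn}
c_n=(2\pi i)^k\,\chi_n(\ch_n\xi),\qquad n=2k+* .
\end{equation}

\begin{rem}\label{rem:norm}
We use the usual, rational Chern character on the corona. The factor in \eqref{eq:cn} must then be $(2\pi i)^k$, in agreement with the sharp integrality theorem of \cite{LT}. In \cite{EL} the factor is printed as $(2\pi i)^{-k}$ and the normalization on the corona is left implicit. To keep that factor, multiply the component of $\ch(x)$ of degree $n-1$ by $(2\pi i)^{2k}$; equation \eqref{eq:main} is then unchanged.
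\end{rem}

\subsection{Transgression and the topological Chern character}\label{sec:top}

For a compact pair $(Z,Z_0)$, we compute $H^*(Z,Z_0;\C)$ with Alexander--Spanier cochains. These are germs along the diagonal of continuous alternating functions on $Z^{n+1}$ that vanish near the diagonal of $Z_0$.

The transgression $T\colon H^{n-1}(\partial_hM)\to\HX^n(M)$ is the following connecting homomorphism (see \cite[Chapter~5]{Roe}, and \cite[\S4.3]{EW} for the description by Rips complexes). Represent a class by a continuous alternating function $\varphi$ on $\overline M{}^{\,n}$ such that $\delta\varphi$ vanishes near the diagonal of $\partial_hM$ in $\overline M{}^{\,n+1}$. Then $T[\varphi]$ is the class of the restriction of $\delta\varphi$ to $M^{n+1}$. This is a coarse cochain, because tuples of bounded diameter that go to infinity accumulate only on the diagonal of $\partial_hM$.

The topological Chern character is multiplicative, commutes with connecting homomorphisms, and is a rational isomorphism on finite CW-pairs \cite[Chapter~V]{Kar}. The \emph{Bott class} of an oriented pointed sphere, or of an open cube, is the generator $\beta$ of its reduced, respectively compactly supported, $K$-theory with $\int\ch\beta=1$.

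For a smooth idempotent $e$ or invertible $g$ on a manifold, the components of the Chern character are given by the Chern--Weil forms
\[
\frac{(-1)^k}{k!\,(2\pi i)^k}\Tr\big(e\,(de)^{2k}\big),\qquad
\frac{(-1)^k\,k!}{(2k+1)!\,(2\pi i)^{k+1}}\Tr\big(g\,dg^{-1}(dg\,dg^{-1})^k\big).
\]
The second is the integral over $u\in[0,1]$ of the character form of $d+u\,g^{-1}dg$, so its sign is the one compatible with the index map. The formulas also hold over the unitization of $\cL^1$, by finite rank approximation. Let $n=2k+*\ge1$, and consider the cyclic cocycle $\phi_0(a_0,\dots,a_n)=\int_{\IT^n}\Tr(a_0\,da_1\cdots da_n)$ on $C^\infty(\IT^n,\cL^1)$. Scalar parts contribute only exact forms, so comparing constants gives
\begin{equation}\label{eq:CW}
\phi_0(\ch_n\zeta)=(-1)^k\,n!\,(2\pi i)^{n-k}\int_{\IT^n}\ch\zeta,\qquad\zeta\in K^\alg_*\big(C^\infty(\IT^n,\cL^1)\big).
\end{equation}

\section{Main argument}\label{sec:main}

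\subsection{From the corona to slow maps}

Let $(Z,Z_0)$ be a finite CW-pair, with any metric inducing its topology.

\begin{defn}
A \emph{slow map} $F$ to $(Z,Z_0)$ is a sequence of continuous maps $F_l\colon(\overline M,\partial_hM)\to(Z,Z_0)$ such that for every $R$,
\[
\sup\big\{\dist(F_l(m),F_l(m')) : m,m'\in M,\ \dist(m,m')\le R\big\}\longrightarrow0\qquad(l\to\infty).
\]
\end{defn}

We let $f\in C(Z)$ act as the sequence of operators $(f\circ F_l)_l$. By Lemma~\ref{lem:comm} it commutes with $C^*M$ inside $\cQ(C^*M)$, so multiplication is a $*$-homomorphism
\[
\mu_F\colon C(Z)\otimes C^*M\longrightarrow\cQ(C^*M).
\]
It maps $C_0(Z\setminus Z_0)\otimes C^*M$ into $\cQ\IK$. For $y\in K^*(Z,Z_0)$, choose cocycles $\psi_n$ representing the finitely many non-zero components of $\ch(y)$, and put
\[
\Ind_F(y)=(\mu_F)_*(y\times\iota_*\xi)\in\Z_\infty,\qquad
\Char_F(y)=\Big(\sum_n\int F_l^*\psi_n\,dc_n\Big)_l\in\C_\infty .
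\]
The first formula uses the map $K_0(\cQ\IK)\to\Z_\infty$. In the second, $F_l^*\psi_n$ is a coarse cochain as in Section~\ref{sec:top}. For large $l$, the map $F_l$ takes the support of $c_n$ into any given neighborhood of the diagonal. So only the germ of $\psi_n$ matters and, as $c_n$ is a cycle, only its cohomology class.

Both invariants are additive in $y$. They are also natural: a map of pairs $f$ out of $(Z,Z_0)$ gives a slow map $f\circ F$, and
\begin{equation}\label{eq:nat}
\Ind_F(f^*y)=\Ind_{f\circ F}(y),\qquad\Char_F(f^*y)=\Char_{f\circ F}(y).
\end{equation}

\begin{lem}\label{lem:cone}
For every $x\in K^{*-1}(\partial_hM)$ there are a non-empty finite complex $N$, a slow map $F$ to the cone pair $(CN,N)$ and a class $y\in K^*(CN,N)$ such that
\[
\Ind_F(y)=\langle\iota_*\xi,x\rangle,\qquad\Char_F(y)=\big\langle\chi\ch(\xi),T\ch(x)\big\rangle,
\]
where numbers are regarded as constant sequences.
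\end{lem}

\begin{proof}
We can write $x=\pi^*x'$ for a map $\pi\colon\partial_hM\to N$, where $N$ is the compact manifold of unitaries or of projections in a matrix algebra. Since $N$ is a neighborhood retract, $\pi$ extends to the complement in $\overline M$ of some closed ball $B_r$. Write $CN=(N\times[0,1])/(N\times0)$, with base $N=N\times1$, and set
\[
F_l=(\pi,\rho_l),\qquad\rho_l=\min\{1,\dist(\,\cdot\,,B_{r+l})/l\},\qquad y=\partial x' .
\]
This is a slow map, since $\rho_l$ is $1/l$-Lipschitz and vanishes on $B_{r+l}$, while the variation of $\pi$ vanishes at infinity. Every $F_l$ restricts to $\pi$ on the corona.

Hence the map $C(N)\otimes C^*M\to\cQ(C^*M)/\cQ\IK$ induced by $\mu_F$ is $\mu\circ(\pi^*\otimes\mathrm{id})$ followed by the inclusion of constant sequences. Naturality of $\partial$ gives
\[
\Ind_F(y)=(\mu_F)_*\partial(x'\times\iota_*\xi)=\partial\mu_*(x\times\iota_*\xi).
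\]

Next, choose a continuous alternating function $\varphi$ on $(CN)^n$ that represents the degree $n-1$ part of $\ch(x')$ on a collar of $N$. Then $\delta\varphi$ represents the degree $n$ part of $\ch(y)$. By the definition of $T$, the cochain $F_l^*\delta\varphi=\delta F_l^*\varphi$ represents the degree $n$ part of $T\ch(x)$, for every $l$. This gives the second equality.
\end{proof}

\subsection{Reduction to spheres}

The following special case is proved in Section~\ref{sec:torus}.

\begin{prop}\label{prop:sphere}
Let $n=2k+*\ge1$ and let $\beta\in K^*(S^n,\pt)$ be the Bott class. Then $\Ind_F(\beta)=\Char_F(\beta)$ for every slow map $F$ to $(S^n,\pt)$.
\end{prop}

To deduce the general case we use Serre's theorem \cite[Chapter~V]{Ser}: \emph{if $Y$ is a finite complex and $n$ is odd, then every class in $H^n(Y;\Z)$ has a non-zero multiple that is the pullback of the fundamental class along a map $Y\to S^n$.}

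\begin{proof}[Proof of Theorem A]
Take $N$, $F$ and $y$ from Lemma~\ref{lem:cone}, and let $\Sigma N=CN/N$. For every $n\ge1$, the space $H^n(CN,N;\Q)=H^n(\Sigma N;\Q)$ is spanned by pullbacks of the fundamental class of $S^n$. For odd $n$, apply Serre's theorem to $\Sigma N$. For even $n$, apply it to $N$ in degree $n-1$ and suspend. The maps can be made pointed by rotating the sphere. Moreover $H^0(CN,N;\Q)=0$.

As $\ch$ is a rational isomorphism, $K^*(CN,N)\otimes\Q$ is therefore spanned by classes $f^*\beta$ with $f\colon(CN,N)\to(S^n,\pt)$ and $n=2k+*\ge1$. On these classes $\Ind_F$ and $\Char_F$ agree, by \eqref{eq:nat} and Proposition~\ref{prop:sphere}. Since $\C_\infty$ is torsion-free, they agree on $y$. This is \eqref{eq:main}.
\end{proof}

\begin{rem}
For a finite corona $N$, the results of \cite{EL} are also stated as the commutativity of their diagram (1.2), that is, as the equality of two classes in the complex homology of $N$. Evaluating these classes on $\ch(x')$, for $x'\in\tilde K^{*-1}(N)$, gives the two sides of \eqref{eq:main}. The classes $\ch(x')$ span the dual space, so Theorem A gives this formulation too.
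\end{rem}

\subsection{Locally $p$-summable operators}

This subsection is not needed for Theorem A. For $\cB^pM$, the left side of \eqref{eq:main} is defined through the isomorphism $\KH_*(\cB M)\cong\KH_*(\cB^pM)$. We only use that both sides are additive, are invariant under polynomial homotopies, and extend the pairings for $p=1$.

\begin{proof}[Proof of Corollary B]
Let $p>1$ and $J=\cB^pM$. By H\"older's inequality, $J^2\subset\cB^{\max\{1,p/2\}}M$. By iteration it suffices to show that every class over $J$ comes from $J^2$, up to polynomial homotopy. For $K_0$ this follows from half-exactness, since $K_0(J/J^2)=0$.

For $K_1$, let $\cA$ be the algebra of all finite propagation operators. We first show that $J=[\cA,J]$. Choose a locally finite, uniformly bounded partition of $M$ into Borel sets with non-empty interior. By ampleness, there are isometries $V_1,V_2$ with orthogonal ranges that commute with the partition. The map $\theta(b)=\frac12\sum_jV_jbV_j^*$ halves the operator norm, and it multiplies the $p$-norm over any finite union of cells by $2^{1/p-1}<1$. The iterates $\theta^m(b)$ have a common propagation bound. So $1-\theta$ is invertible on $J$ by the Neumann series. Since $b-\theta(b)=\frac12\sum_j[V_j^*,V_jb]$, the claim follows.

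Let $G\subset GL(J)$ be generated by the $GL(\cA)$-conjugates of the elementary matrices $e_{ij}(b)$, $b\in J$. Scaling $b$ shows that its elements are polynomially homotopic to $1$. The image of $G$ in the additive group $GL(J/J^2)\cong M_\infty(J/J^2)$ contains all off-diagonal matrices. Conjugating $e_{21}(b)$ by $e_{12}(a)$ shows that it also contains $\operatorname{diag}(ab,-ba)$ for $a\in\cA$, and likewise in any two positions. Hence it contains every matrix with trace in $[\cA,J]=J$. Thus $GL(J)=GL(J^2)\,G$.
\end{proof}

\section{The family over the torus}\label{sec:torus}

We now prove Proposition~\ref{prop:sphere}. Fix $n=2k+*\ge1$ and a slow map $F$ to $(S^n,\pt)$.

\subsection{Definition}\label{sec:def}

Let $s_0,\dots,s_n$ be the coordinates on $S^n\subset\R^{n+1}$, with $\pt=(-1,0,\dots,0)$, and put $\varepsilon=1/(n+1)$. For $0\le j\le n$, let $h_j\colon S^n\to[0,1]$ be $0$ where $s_j\le-\varepsilon$, be $1$ where $s_j\ge\varepsilon$, and be affine in $s_j$ in between.

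Since $(n+1)\varepsilon^2<1$, the $n+1$ slabs $\{|s_j|\le\varepsilon\}$ have no common point. The slabs with $j\ge1$ intersect in two cubes. One contains $\pt$, and $h_0=0$ near it. Near the other, which we call $W$, we have $h_0=1$. We orient $S^n$ by the homeomorphism $h=(h_1,\dots,h_n)\colon W\to[0,1]^n$.

\paragraph{The ideals.}
Let $\cS$ be the $*$-algebra of sequences $(a_l)$ in $\cB M$ with uniformly bounded norm and propagation, modulo sequences that are eventually zero. It contains $\cB M$ as the constant sequences, and functions on $S^n$ act on it through $F$. Let $\cI_j\subset\cS$ consist of the sequences such that, for each $\varepsilon'>\varepsilon$, almost all $a_l$ are supported in $\{|s_j\circ F_l|<\varepsilon'\}$.

\begin{lem}\label{lem:ideals}
The $\cI_j$ are $*$-ideals, stable under $C(S^n)$, and $\cI_0\cap\dots\cap\cI_n=0$. For $a\in\cS$ and $f\in C[0,1]$ we have $[f(h_j),a]\in\cI_j$. If $f(0)=f(1)=0$, then also $f(h_j)a\in\cI_j$.
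\end{lem}

\begin{proof}
The intersection vanishes because we may take $(n+1)\varepsilon'^2<1$. Since $F$ is slow, $1_Ya1_{Y'}=0$ in $\cS$ whenever $Y,Y'\subset S^n$ are Borel sets at positive distance. This implies the other claims, as $h_j$ is constant on each of the sets $\{s_j\ge\varepsilon\}$ and $\{s_j\le-\varepsilon\}$.
\end{proof}

Put $\cI=\cI_1\cap\dots\cap\cI_n$. For $a\in\cI$, both $[h_0,a]$ and $(h_0^2-h_0)a$ lie in $\cI_0\cap\cI=0$. Therefore $\kappa(a)=h_0a$ is a $*$-homomorphism on $\cI$. Each $h_0\circ F_l$ has compact support in $M$, so $h_0a$ is a sequence of trace-class operators for every $a\in\cS$.

\paragraph{Families.}
Let $\cE$ be the $*$-algebra of trigonometric polynomials $a$ on $\IT^n$ with coefficients in $\cS$ such that $\partial a/\partial t_j$ has coefficients in $\cI_j$ for $1\le j\le n$. Setting $t_j=0$ defines commuting idempotent endomorphisms $r_j$ of $\cE$. Let $\cE_0=\bigcap_j\ker r_j$. Since $a-r_ja$ has coefficients in $\cI_j$, the elements of $\cE_0$ have coefficients in $\cI$.

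Let $E$ be the closure of the image of $\cE$ in $C(\IT^n)\otimes\cQ(C^*M)$, and let $E_0=\bigcap_j\ker r_j\subset E$. The continuous linear projection $\prod_j(1-r_j)$ shows that $\cE_0$ has dense image in $E_0$. So multiplication by $h_0$ is a $*$-homomorphism
\[
\kappa\colon E_0\longrightarrow C(\IT^n)\otimes\cQ\IK .
\]

\begin{lem}\label{lem:split}
The map $K^\tp_*(E_0)\to K^\tp_*(E)$ is injective. Every class in the image of the operator $\Delta=\prod_j(1-(r_j)_*)$ on $K^\alg_*(\cE)$ comes from $K^\alg_*(\cE_0)$.
\end{lem}

\begin{proof}
An idempotent endomorphism $r$ of an algebra $A$ gives a split extension $0\to\ker r\to A\to rA\to0$. For $C^*$-algebras, $K^\tp_*(\ker r)\to K^\tp_*(A)$ is therefore injective. In general, the image of $1-r_*$ comes from $K^\alg_*(\ker r)$. For $K_0$ this is split exactness, and for $K_1$ one uses $U\,r(U)^{-1}$. Now apply this successively to $r_j$ acting on $\ker r_1\cap\dots\cap\ker r_{j-1}$.
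\end{proof}

\paragraph{The class on the torus.}
Consider the unit column vectors
\[
w(t,u)=\begin{pmatrix}\sqrt{1-u}\\ e^{2\pi it}\sqrt u\end{pmatrix},\qquad v=w(t_1,h_1)\otimes\dots\otimes w(t_n,h_n).
\]
Let $a\in\cB M$. A matrix entry of $vav^*$ that depends on $t_j$ contains the factor $\sqrt{h_j}\,a\sqrt{1-h_j}$ or $\sqrt{1-h_j}\,a\sqrt{h_j}$, and these lie in $\cI_j$ by Lemma~\ref{lem:ideals}. As $v^*v=1$, we get a homomorphism
\[
\alpha\colon\cB M\longrightarrow M_{2^n}(\cE),\qquad\alpha(a)=vav^* .
\]
By Lemma~\ref{lem:split}, there is a class $\zeta\in K^\alg_*(\cE_0)$ that maps to $\Delta\alpha_*\xi$. Applying $\kappa$ to it gives a sequence $(\zeta_l)\in K^*(\IT^n)_\infty$. We put
\[
\deg\zeta=\Big(\int_{\IT^n}\ch\zeta_l\Big)_l\in\C_\infty .
\]
Proposition~\ref{prop:sphere} follows from the two evaluations of this sequence in Lemmas~\ref{lem:index} and~\ref{lem:trace}.

\subsection{Comparison with the index pairing}

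\begin{lem}\label{lem:index}
We have $\deg\zeta=(-1)^k\Ind_F(\beta)$.
\end{lem}

\begin{proof}
Let $D\cong C(S^2)$ be the algebra of continuous functions of $(t,u)\in\IT\times[0,1]$ that are constant on each boundary circle. Setting $t=0$ is an endomorphism $r$ of $D$ with kernel $D_0=C_0((0,1)^2)$. Let $q=ww^*\in M_2(D)$ be the Hopf projection, and let $\lambda\in K_0(D_0)$ be the class that maps to $[q]-r_*[q]$. The first Chern form of $q$ is $-\frac1{2\pi i}d(w^*dw)=dt\wedge du$, and $r(q)$ is trivial. So $\lambda$ is the Bott class of the square.

Reordering $dt_1\,du_1\cdots dt_n\,du_n$ as $dt_1\cdots dt_n\,du_1\cdots du_n$ produces the sign $(-1)^{n(n-1)/2}=(-1)^k$. Hence
\begin{equation}\label{eq:shuffle}
\lambda^{\times n}=(-1)^k\,\beta_t\times\beta_u,
\end{equation}
where $\beta_t$ and $\beta_u$ are the Bott classes of $(0,1)^n$ in the $t$- and the $u$-variables.

Since $C(S^n)$ commutes with $C^*M$ in $\cQ(C^*M)$, there is a $*$-homomorphism
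\[
\nu\colon D^{\otimes n}\otimes C^*M\longrightarrow E,\qquad f_1\otimes\dots\otimes f_n\otimes a\longmapsto f_1(t_1,h_1)\cdots f_n(t_n,h_n)\,a .
\]
To check that its values lie in $E$, we may assume by Fej\'er's theorem that the $f_j$ are trigonometric polynomials in $t$, and that $a\in\cB M$. The coefficients of the non-constant modes of $f_j$ vanish at $u=0,1$, so Lemma~\ref{lem:ideals} applies.

The map $\nu$ intertwines $r$ on the $j$-th factor with $r_j$, and $\nu(q^{\otimes n}\otimes a)=vv^*a=\alpha(a)$ over $E$. Thus $\nu_*(\lambda^{\times n}\times\iota_*\xi)$ and $\zeta$ have the same image $\Delta\alpha_*\xi$ in $K^\tp_*(E)$. By Lemma~\ref{lem:split} they agree in $K^\tp_*(E_0)$.

Identify the open $u$-cube with the interior of $W$ by means of $h$, so that $\beta_u$ extends by zero to $\beta$. On $D_0^{\otimes n}\otimes C^*M$, the composite $\kappa\nu$ is then the tensor product of the inclusion $C_0((0,1)^n)\subset C(\IT^n)$ with the restriction of $\mu_F$. By \eqref{eq:shuffle},
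\[
\kappa_*\zeta=(-1)^k\,\beta_t\times(\mu_F)_*(\beta\times\iota_*\xi).
\]
This says that $(\zeta_l)=(-1)^k\Ind_F(\beta)\,\beta_t$, and $\int\ch\beta_t=1$.
\end{proof}

\subsection{Comparison with the coarse character}

\begin{lem}\label{lem:trace}
We have $\deg\zeta=(-1)^k\Char_F(\beta)$.
\end{lem}

\begin{proof}
\emph{Step 1: the Chern--Weil cocycle extends to $\cE$.}
Define $\tau\colon\cS\to\C_\infty$ by $\tau(a)=\Tr(h_0a)$, taking traces termwise. If for each $j\ge1$ at least one of $a,b$ lies in $\cI_j$, then
\[
\tau(ab)-\tau(ba)=\Tr([h_0,a]\,b)=0,
\]
because $[h_0,a]\,b\in\cI_0\cap\cI=0$. Consider the forms $\sum_Ia_I\,dt_I$ on $\IT^n$, where $a_I\in\cE$ has coefficients in $\cI_j$ for all $j\in I$. They form a differential graded algebra. By the last display and Stokes' theorem, $\int_{\IT^n}\tau$ is a closed graded trace on it. Hence
\[
\phi(a_0,\dots,a_n)=\int_{\IT^n}\tau(a_0\,da_1\cdots da_n)
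\]
is a $\C_\infty$-valued cyclic cocycle on $\cE$.

It vanishes on the image of each $r_j$, where $dt_j$ does not occur. So $\phi\circ\ch_n$ has the same value on $\alpha_*\xi$ and on $\Delta\alpha_*\xi$. On $\cE_0$, the cocycle $\phi$ is termwise the pullback of $\phi_0$ along $\kappa$. For almost all $l$, a representative of $\zeta$ gives in this way an idempotent or invertible over the unitization of $C^\infty(\IT^n,\cL^1)$ representing $\zeta_l$. By \eqref{eq:CW},
\begin{equation}\label{eq:step1}
\phi(\ch_n\alpha_*\xi)=\phi(\ch_n\zeta)=(-1)^k\,n!\,(2\pi i)^{n-k}\deg\zeta .
\end{equation}

\emph{Step 2: the pullback of $\phi$ along $\alpha$.}
Here $d$ differentiates in $t$ only. Put
\[
\omega=v^*dv=2\pi i\sum_{j=1}^nh_j\,dt_j,\qquad\eta=(1-vv^*)\,dv,\qquad\eta^*=dv^*\,(1-vv^*).
\]
Then $v^*\eta=0$, $\eta^*v=0$ and $\eta^*\eta=d\omega+\omega^2=0$. For $a\in\cB M$ we have
\[
d\alpha(a)=v[\omega,a]v^*+\eta av^*+va\eta^* .
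\]
Thus $d\alpha(a)\,v=v[\omega,a]+\eta a$ and $d\alpha(a)\,\eta=0$. By induction,
\[
v^*\,d\alpha(a_1)\cdots d\alpha(a_n)\,v=[\omega,a_1]\cdots[\omega,a_n].
\]
Since $v$ commutes with $h_0$ and $h_0a_0$ is termwise trace-class, we may move $v$ around the trace to get
\begin{equation}\label{eq:kubo}
\phi\big(\tr(\alpha(a_0)\otimes\dots\otimes\alpha(a_n))\big)=(2\pi i)^n\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\Tr\big(h_0a_0[h_{\sigma(1)},a_1]\cdots[h_{\sigma(n)},a_n]\big).
\end{equation}

\emph{Step 3: identification of the cochain.}
By \eqref{eq:chi}, the sum in \eqref{eq:kubo} is the integral against $\chi_n(a_0\otimes\dots\otimes a_n)$ of the pullback under $F_l$ of the function
\[
h_0(z_0)\det\big(h(z_1)-h(z_2),\dots,h(z_{n-1})-h(z_n),\,h(z_n)-h(z_0)\big)
\]
on $(S^n)^{n+1}$. Adding to each column all later ones shows that this function is $n!\,\psi$, where
\[
\psi(z_0,\dots,z_n)=h_0(z_0)\cdot\operatorname{vol}[h(z_0),\dots,h(z_n)]
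\]
and $\operatorname{vol}$ is the oriented volume of an affine simplex in $\R^n$.

The function $\psi$ vanishes near $(z,\dots,z)$ for $z\notin W$, since near such a point either $h_0=0$ or some $h_j$ with $j\ge1$ is constant. Near $W$ we have $h_0=1$, and $\operatorname{vol}$ is an alternating cocycle. So the germ of $\psi$ is a cocycle for $(S^n,\pt)$. Evaluate it on a fine triangulation of $S^n$ that is linear near $W$ in the coordinates $s_1,\dots,s_n$ and respects the hyperplanes $s_j=\pm\varepsilon$ there. Only the simplices in $W$ contribute, and their volumes add up to that of $[0,1]^n$. Hence $\psi$ represents $\ch\beta$.

Applying \eqref{eq:kubo} to the cycle $\ch_n\xi$ and using \eqref{eq:cn}, we obtain
\[
\phi(\ch_n\alpha_*\xi)=n!\,(2\pi i)^{n-k}\Big(\int F_l^*\psi\,dc_n\Big)_l=n!\,(2\pi i)^{n-k}\Char_F(\beta).
\]
Comparison with \eqref{eq:step1} proves the lemma.
\end{proof}

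This completes the proof of Proposition~\ref{prop:sphere}, and with it those of Theorem A and Corollary B.

\end{document}
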